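\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\aN}{\mathsf{a}_N}
\newcommand{\nw}[1]{|#1|_{\mathrm{NW}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vecop}{vec}

\title{Granular Instruments from Moving Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
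Granular instrumental variables identify elasticities by restricting the correlation of shocks. These restrictions lose their identifying power when units have unrestricted elasticities and load on latent factors. I show that they can be dropped altogether if market shares move over time and the distribution of the shocks does not move with them. Market clearing then reveals, for each realization of the shocks, the direction in which the change in shares moves the price. Two share vectors identify average slopes of demand and of every unit's supply. With additive shocks they identify the entire curves. No factor structure, orthogonality condition or homogeneity is used.

I give confidence sets that are valid in finite samples for any number of units. In the linear model, one instrument, computed from a strictly convex program, estimates all $N+1$ elasticities. The associated test is valid for any growth of $N$ and any instrument strength, and it attains the Gaussian power envelope. With power-law sizes, the estimator keeps the rates known for the homogeneous model.
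\end{abstract}

\section{Introduction}

Consider a market with $N$ suppliers, observed at $T$ dates:
\begin{equation}\label{eq:linear}
d_t=\phi_dp_t+\varepsilon_t,\qquad y_{it}=\phi_ip_t+v_{it},\qquad d_t=\sum_{i=1}^NS_{it}y_{it}.
\end{equation}
Here $d_t$ is demand, $y_{it}$ is the supply of unit $i$, and $S_{it}$ is its share. The price $p_t$ responds to all shocks, so least squares recovers none of the elasticities.

Gabaix and Koijen (2024) proposed granular instrumental variables (GIV) for this problem. They write $v_{it}=\lambda_i'F_t+u_{it}$, assume that the $u_{it}$ are uncorrelated with $F_t$ and $\varepsilon_t$, and instrument the price with their share-weighted sum. Gopalan Ramachandran (2026) studies the method in large panels and shows how the tail of the size distribution sets its rate of convergence. His theory requires a common supply elasticity, strong factors and $\sqrt T/N\to0$.

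The common elasticity is what allows the $u_{it}$ to be separated from the price. Qian (2023) removes it when the correlation structure of the shocks is known. He also proves that unrestricted heterogeneity and an unknown factor structure together destroy identification. An applied researcher must therefore restrict either how units respond to the price or how their shocks are correlated.

In this paper I show that neither restriction is needed when shares move. In their place I assume that the distribution of the shocks, or in the linear model only their second moments, does not change with the shares. Gopalan Ramachandran (2026) already takes the shocks to be stationary and independent of the sizes. I extend that independence to the whole path of sizes, and I use the variation in shares that his application averages out.

The argument rests on one observation. Take two dates $t$ and $s$. The observable number $(S_t-S_s)'y_s$ is the excess supply that would have arisen at date $s$, at the observed price, under the shares of date $t$. Its sign tells us whether those shares would have lowered or raised the price. A change in shares can thus have no effect on the price on average and still be an informative instrument, because we see the direction of its effect at every observation.

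I obtain three sets of results. First, two distinct share vectors identify a positively weighted average slope of every curve in a nonlinear, nonseparable market (Theorem~\ref{th:slopes}). With additive shocks they identify the curves themselves (Theorem~\ref{th:curves}). The shocks may be arbitrarily dependent across units and across the two sides of the market.

Second, pairing dates gives confidence sets with guaranteed coverage for every $N$ and $T$ (Theorem~\ref{th:exact}). Only the equation of interest has to be linear, and the distribution of the shocks may change freely from one pair to the next.

Third, I solve the estimation problem in the linear model. With a nonsingular second-moment matrix of shocks, the elasticities are identified if and only if the shares are not constant (Theorem~\ref{th:convex}). A feasible instrument gives a standard normal test for any one elasticity, although the other $N$ are unknown and may be weakly identified (Theorem~\ref{th:main}). There is no condition on $N$. Under Gaussian shocks no valid test has higher asymptotic power than its one-sided version (Theorem~\ref{th:optimal}).

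\subsection{Related Literature}

\textbf{GIV theory.} Banafti and Lee (2022) and Gopalan Ramachandran (2026) estimate the factors by principal components in large panels. Baumeister and Hamilton (2023) use a parametric likelihood. Hahn, He, Liao and Zhou (2026) recover valid instruments at fixed $N$ from an eigenspace of the covariance matrix, with spherical idiosyncratic shocks in their baseline model, and extend the method to heterogeneous elasticities. They and Qian (2023) allow shares to vary over time. In all these papers, however, identification comes from restrictions on the correlation of the shocks. Proposition~\ref{prop:fixed} below is a version of Qian's non-identification result for the approximate factor model.

\textbf{Instruments from changes in structure.} Rigobon (2003) holds coefficients fixed and lets the variances of uncorrelated shocks change. Graham (2008) identifies a common social multiplier from differences in group size. Here an observed row of the structural system changes while an unrestricted covariance matrix stays fixed. The infeasible instrument of Section~\ref{sec:linear} is a recentered instrument in the sense of Borusyak and Hull (2023). The new difficulty is that the recentering depends on all the unknown elasticities.

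\textbf{Nonparametric models.} Angrist, Graddy and Imbens (2000) show that a monotone external shifter identifies an average slope. Theorem~\ref{th:slopes} reaches an estimand of their type without such a shifter. The proof of Theorem~\ref{th:curves} differentiates a change-of-variables formula, as do Matzkin (2008) and Berry and Haile (2018), who use continuous shifters. Comparing two dates with the same shock distribution goes back to Manski (1987) and Honor\'e (1992).

\textbf{Tools.} I invert tests as in Anderson and Rubin (1949), and randomization tests as in Imbens and Rosenbaum (2005). The convex program is a symmetric matrix-scaling problem (Marshall and Olkin, 1968).

Section~\ref{sec:id} treats identification and Section~\ref{sec:exact} finite-sample inference. Section~\ref{sec:linear} covers the linear model. Section~\ref{sec:relax} relaxes the stability assumption, and Section~\ref{sec:conclusion} concludes.

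\section{Identification with Fixed and Moving Shares}\label{sec:id}

\subsection{Model}

Let $w_t$ collect all shocks at date $t$. Demand is $d_t=D(p_t,w_t)$ and the vector of supplies is $y_t=Y(p_t,w_t)$, for measurable functions $D$ and $Y$. The shares $S_t$ are nonnegative and sum to one. We observe $(S_t,y_t,p_t)$, and hence $d_t=S_t'y_t$. Write
\[
x_t=(y_t',d_t)'=X(p_t,w_t),\qquad a_t=(-S_t',1)',
\]
so that market clearing reads $a_t'x_t=0$. Except in Section~\ref{sec:feedback}, I condition on the path of shares and treat it as nonrandom.

\begin{Ass}\label{ass:crossing}
For every $t$ and $w$, the excess supply $p\mapsto S_t'Y(p,w)-D(p,w)$ is strictly increasing and has a zero, denoted $P_t(w)$.
\end{Ass}

Thus $p_t=P_t(w_t)$. The linear model \eqref{eq:linear} is the case $x_t=\theta p_t+w_t$, with $\theta=(\phi',\phi_d)'$, $\phi=(\phi_1,\dots,\phi_N)'$ and $w_t=(v_t',\varepsilon_t)'$. Intercepts are part of $w_t$. In that case Assumption~\ref{ass:crossing} says that the multiplier $M_t$ is positive, where
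\begin{equation}\label{eq:price}
M_t=(S_t'\phi-\phi_d)^{-1},\qquad b_t=M_ta_t,\qquad p_t=b_t'w_t.
\end{equation}
Setting $\phi_d=-1$ and $\varepsilon_t=0$ gives $p_t=-S_t'y_t$, which is the spillover model of Qian (2023).

\subsection{Fixed Shares}

With fixed shares and heterogeneous elasticities, the usual GIV conditions can at most sign the bias of least squares. This holds for every $N$ and every size distribution, even if the loadings are known.

\begin{Prop}\label{prop:fixed}
In the linear model, let Assumption~\ref{ass:crossing} hold with $S_t=S$. Let $v_t=\Lambda F_t+u_t$, where $(F_t,u_t,\varepsilon_t)$ has constant second moments, $\Omega=\E[u_tu_t']$ is nonsingular, $\E[p_t\varepsilon_t]\ne0$, and
\begin{equation}\label{eq:giv}
\E[u_tF_t']=0,\qquad \E[u_t\varepsilon_t]=0.
\end{equation}
Put $\phi_{\mathrm{OLS}}=\E[p_td_t]/\E[p_t^2]$, and take any $\phi_d^*$ with $\varrho=(\phi_{\mathrm{OLS}}-\phi_d)/(\phi_{\mathrm{OLS}}-\phi_d^*)>0$. Then the same data are generated by a linear model with demand elasticity $\phi_d^*$ and the same $\Lambda$, which also satisfies Assumption~\ref{ass:crossing} and \eqref{eq:giv}. Its idiosyncratic second-moment matrix lies between $\min(1,\varrho^2)\Omega$ and $\max(1,\varrho^2)\Omega$.
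\end{Prop}
\begin{proof}
See Appendix~\ref{app:id}. The construction adds a multiple of the price to each shock.
\end{proof}

\subsection{Moving Shares}

Fix two dates $t$ and $s$. Let $\delta(w)=P_s(w)-P_t(w)$ be the effect of the change in shares on the price in state $w$. Define the observable signs
\[
z_s=\sgn\{(S_t-S_s)'y_s\},\qquad z_t=\sgn\{(S_s-S_t)'y_t\},
\]
with $\sgn0=0$. By market clearing, $(S_t-S_s)'y_s=S_t'Y(p_s,w_s)-D(p_s,w_s)$. By Assumption~\ref{ass:crossing}, this has the sign of $p_s-P_t(w_s)$. The same argument applies at date $t$. Therefore
\begin{equation}\label{eq:sign}
z_s=\sgn\delta(w_s),\qquad z_t=-\sgn\delta(w_t).
\end{equation}

\begin{Theorem}[Average slopes]\label{th:slopes}
Suppose Assumption~\ref{ass:crossing} holds, $w_t$ and $w_s$ are both distributed as $w$, and prices and quantities are integrable. If $\Prob\{(S_t-S_s)'y_s\ne0\}>0$, then $\E[z_sp_s+z_tp_t]=\E|\delta(w)|>0$ and
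\[
\frac{\E[z_sx_s+z_tx_t]}{\E[z_sp_s+z_tp_t]}
=\E\left[\frac{|\delta(w)|}{\E|\delta(w)|}\cdot\frac{X(P_s(w),w)-X(P_t(w),w)}{P_s(w)-P_t(w)}\right],
\]
where the integrand is zero when $\delta(w)=0$. In the linear model the ratio equals $\theta$.
\end{Theorem}
\begin{proof}
By \eqref{eq:sign} and the equality of the two laws,
\[
\E[z_sx_s+z_tx_t]=\E\big[\sgn\delta(w)\,\{X(P_s(w),w)-X(P_t(w),w)\}\big].
\]
In the same way $\E[z_sp_s+z_tp_t]=\E|\delta(w)|$. This is positive because $\Prob(z_s\ne0)>0$.
\end{proof}

The same instrument and the same nonnegative weights apply to demand and to all $N$ supply curves. With additive shocks the data reveal the size of $\delta(w)$ as well as its sign, and the whole model is identified.

\begin{Theorem}[Entire curves]\label{th:curves}
Let $S_t\ne S_s$. Consider all models $X(p,w)=X(p)+w$ in which
\begin{enumerate}
\item[(a)] $X:\R\to\R^{N+1}$ is continuously differentiable, with the normalization $X(0)=0$;
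\item[(b)] the functions $\psi_t=-a_t'X$ and $\psi_s=-a_s'X$ have positive derivatives and map $\R$ onto $\R$;
\item[(c)] $w_t$ and $w_s$ are both distributed as an integrable $w$, and $(a_t'w,a_s'w)$ has a positive, continuously differentiable density that vanishes at infinity.
\end{enumerate}
In this class, the laws of $(x_t,p_t)$ and $(x_s,p_s)$ determine the function $X$ and the law of $w$.
\end{Theorem}
\begin{proof}
See Appendix~\ref{app:id}. I first recover $\psi_t$ and $\psi_s$ from the states near which the change in shares leaves the price unchanged. This gives the counterfactual price of every observation.
\end{proof}

\section{Finite-Sample Inference}\label{sec:exact}

Let the equation of interest be linear: $\ell'X(p,w)=\vartheta_0p+e(w)$ for a known $\ell\in\R^{N+1}$. If $\ell$ selects the last coordinate, $\vartheta_0$ is the demand elasticity. The remaining curves need only satisfy Assumption~\ref{ass:crossing}.

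Choose $J$ disjoint pairs of dates $(t_j,s_j)$. The choice may depend on the shares. Define $\delta_j$ and the two signs within each pair as above, and put
\[
U_j(\vartheta)=z_{s_j}(\ell'x_{s_j}-\vartheta p_{s_j})+z_{t_j}(\ell'x_{t_j}-\vartheta p_{t_j}).
\]
By \eqref{eq:sign},
\begin{equation}\label{eq:antisym}
U_j(\vartheta_0)=f_j(w_{s_j})-f_j(w_{t_j}),\qquad f_j(w)=e(w)\sgn\delta_j(w).
\end{equation}
The unknown curves enter only through $f_j$, and the difference is antisymmetric whatever $f_j$ is. For $\alpha\in(0,1)$, let $\mathcal C$ be the set of $\vartheta$ such that
\[
\Big|\sum_j\epsilon_jU_j(\vartheta)\Big|\ge\Big|\sum_jU_j(\vartheta)\Big|
\]
for more than a fraction $\alpha$ of the sign vectors $(\epsilon_j)\in\{-1,1\}^J$. Throughout, $\sigma_p^2=\max_t\E[p_t^2]$.

\begin{Ass}\label{ass:swap}
For each $j$, exchanging $w_{t_j}$ and $w_{s_j}$ leaves the law of $(w_1,\dots,w_T)$ unchanged.
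\end{Ass}

This holds, for example, if the shocks are independent draws from distributions that are the same within each pair. Those distributions may themselves follow any latent process.

\begin{Theorem}\label{th:exact}
Suppose Assumption~\ref{ass:crossing} holds. The following statements hold for every $N$, $J$ and path of shares.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass:swap}, $\Prob(\vartheta_0\in\mathcal C)\ge1-\alpha$.
\item[(ii)] Suppose in addition that the pairs are independent and $\E[e(w_t)^2]\le\sigma_e^2$. Put $\bar\delta=J^{-1}\sum_j\E|\delta_j(w_{s_j})|$. For $\epsilon\in(0,1)$ let $C_\epsilon=8\{1+\sqrt{2\log(2/\alpha)}\}/\sqrt\epsilon$. If $0<\sigma_p<\infty$ and $\sqrt J\,\bar\delta\ge C_\epsilon\sigma_p$, then with probability at least $1-\epsilon$,
\[
\sup_{\vartheta\in\mathcal C}|\vartheta-\vartheta_0|\le\frac{C_\epsilon\,\sigma_e}{\sqrt J\,\bar\delta}.
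\]
\item[(iii)] Replace Assumption~\ref{ass:swap} by independence of $w_1,\dots,w_T$. Let $H_j$ be the Hellinger distance, $H^2=\int(\sqrt{dQ}-\sqrt{dQ'})^2$, between the laws of the scalars $f_j(w_{s_j})$ and $f_j(w_{t_j})$. Then $\Prob(\vartheta_0\in\mathcal C)\ge1-\alpha-(\sum_jH_j^2)^{1/2}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
See Appendix~\ref{app:id}.
\end{proof}

Part (i) needs no moments and no condition on instrument strength. Part (iii) allows the distribution to drift at every date. If $H_j\le K|s_j-t_j|/T$ and paired dates are $o(\sqrt T)$ apart, the coverage error vanishes. Theorem~\ref{th:optimal} gives a lower bound matching part (ii).

\section{Efficient Inference in the Linear Model}\label{sec:linear}

Signs discard information, and Assumption~\ref{ass:swap} excludes most forms of serial correlation. In the linear model both limitations can be removed.

\subsection{The Instrument}

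\begin{Ass}\label{ass:moments}
The model is linear, and $\E[w_tw_t']=\Sigma$ for every $t$.
\end{Ass}

The matrix $\Sigma$ is unrestricted. It may contain any number of factors of any strength, and any unit's shock may be correlated with the demand shock. Write $|u|_\Sigma^2=u'\Sigma u$. With $b_t$ as in \eqref{eq:price}, define
\[
\bar b=\frac1T\sum_tb_t,\qquad c_t=b_t-\bar b,\qquad V=\frac1T\sum_tc_tc_t',\qquad\kappa=\frac1T\sum_t|c_t|_\Sigma^2.
\]
The variable $c_t'w_t$ is the part of the price that is due to the movement of shares. Because $\sum_tc_t=0$,
\begin{equation}\label{eq:valid}
\sum_t\E[w_t\,c_t'w_t]=0,\qquad\sum_t\E[p_t\,c_t'w_t]=T\kappa.
\end{equation}
It is therefore a valid instrument for every equation. Its strength is $\kappa$, which takes the place of the Herfindahl index.

Both $c_t$ and $w_t$ depend on $\theta$. To obtain a feasible version, form the observable $T\times T$ matrix with entries $A_{ts}=T^{-1}(S_t-S_s)'y_s$. Since $TA_{ts}=-a_t'x_s$ and $b_t'\theta=-1$,
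\begin{equation}\label{eq:A}
M_tA_{ts}=T^{-1}(c_s-c_t)'w_s.
\end{equation}
Summing over $t$ gives $c_s'w_s$. So only the multipliers are missing, and only up to scale. They can be found by minimizing the strictly convex function
\begin{equation}\label{eq:Q}
Q(m)=\tfrac12|A'm|^2-\sum_t\log m_t,\qquad m\in(0,\infty)^T.
\end{equation}

\begin{Theorem}\label{th:convex}
Suppose Assumptions~\ref{ass:crossing} and \ref{ass:moments} hold.
\begin{enumerate}
\item[(i)] If $\kappa>0$, then $\E Q$ has the unique minimizer $m_t=M_t/\sqrt\kappa$. At this minimizer, $z=A'm$ satisfies $\theta=\sum_t\E[z_tx_t]/\sum_t\E[z_tp_t]$.
\item[(ii)] If $\kappa=0$, then $\E Q$ has no minimizer, and every $\theta^*$ satisfying Assumption~\ref{ass:crossing} is consistent with the data and Assumption~\ref{ass:moments}.
\end{enumerate}
Hence $\theta$ is globally identified if and only if $\kappa>0$. For nonsingular $\Sigma$, this holds if and only if the shares are not constant over time.
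\end{Theorem}
\begin{proof}
Write $m_t=M_tq_t$ and $\bar q=T^{-1}\sum_tq_t$. By \eqref{eq:A}, up to an additive constant,
\[
\frac1T\E Q(m)=\frac{\kappa\bar q^2}2+\frac12\Big|\frac1T\sum_tq_tc_t\Big|_\Sigma^2-\frac1T\sum_t\log q_t\ \ge\ \frac{\kappa\bar q^2}2-\log\bar q.
\]
By Jensen's inequality, equality holds exactly when $q$ is constant. If $\kappa>0$, the right side is minimized at $\bar q=\kappa^{-1/2}$, and \eqref{eq:valid} gives (i). If $\kappa=0$, it is unbounded below. In that case $p_t=\bar b'w_t$ almost surely, so $x_t-\theta^*p_t=\{I+(\theta-\theta^*)\bar b'\}w_t$ has constant second moments for every $\theta^*$. Finally, for nonsingular $\Sigma$, $\kappa=0$ means that $b_t=M_t(-S_t',1)'$ is constant. This is equivalent to constant shares.
\end{proof}

Let $\hat m$ minimize $Q$. The feasible instrument and the estimator are
\[
\hat z=A'\hat m,\qquad\hat\theta=\frac{\sum_t\hat z_tx_t}{\sum_t\hat z_tp_t}.
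\]
Up to scale, $\hat z_t=(\hat S-S_t)'y_t$, where $\hat S=\sum_s\hat m_sS_s/\sum_s\hat m_s$. The classical granular instrument compares size weights with equal weights. This one compares current size weights with their multiplier-weighted time average.

\subsection{Assumptions}

For $\ell\in\R^{N+1}$ define
\[
\eta_t(\ell)=\kappa^{-1/2}c_t'(w_tw_t'-\Sigma)(I+V\Sigma/\kappa)^{-1}\ell,\qquad
\sigma_T^2(\ell)=\var\Big(T^{-1/2}\sum_t\eta_t(\ell)\Big).
\]
The inverse matrix is the first-order effect of estimating the instrument. Limits are taken as $T\to\infty$. The dimension $N$, the parameters, the shares and $\ell$ may all change with $T$.

\begin{Ass}\label{ass:reg}
We have $\kappa>0$. For a constant $K$ that does not depend on $N$ or $T$:
\begin{enumerate}
\item[(a)] $\{w_t\}$ is strong mixing with coefficients $\alpha_{\mathrm{mix}}(h)\le Kh^{-5}$;
\item[(b)] $\|u'w_t\|_{L^{16}}\le K|u|_\Sigma$ for all $u$ and $t$;
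\item[(c)] $T^{-1}\sum_t|c_t|_\Sigma^4\le K\kappa^2$;
\item[(d)] $\sigma_T(\ell)\ge|\ell|_\Sigma/K$ for all $\ell$.
\end{enumerate}
\end{Ass}

Part (c) prevents the movement in shares from being concentrated on a few dates. None of the conditions bounds $\kappa$ away from zero or restricts the eigenvalues of $\Sigma$. For i.i.d.\ $\Nm(0,\Sigma)$ shocks, (a), (b) and (d) hold automatically. With nonsingular $\Sigma$ we then have
\begin{equation}\label{eq:gaussvar}
\sigma_T^2(\ell)=\ell'(\Sigma^{-1}+V/\kappa)^{-1}\ell\in\big[\tfrac12|\ell|_\Sigma^2,\ |\ell|_\Sigma^2\big].
\end{equation}

\subsection{Inference}

Let $\hat A=\diag(\hat m)A$ and $H=(I+\hat A'\hat A)^{-1}$. For $f\in\R^T$ define
\[
\hat\eta[f]_t=\hat z_t(Hf)_t+(\hat AHf)_t,\qquad
\nw{f}^2=\frac1T\sum_{t,s}\Big(1-\frac{|t-s|}L\Big)_+f_tf_s.
\]
The second expression is the Newey and West (1987) estimator with integer bandwidth $L$. To test $\ell'\theta=\vartheta$, form the residuals $e_t(\vartheta)=\ell'x_t-\vartheta p_t$ and the statistic
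\[
\tau(\vartheta)=\frac{T^{-1/2}\sum_t\hat z_te_t(\vartheta)}{\nw{\hat\eta[e(\vartheta)]}}.
\]
The confidence set $\hat{\mathcal C}=\{\vartheta:|\tau(\vartheta)|\le\Phi^{-1}(1-\alpha/2)\}$ solves a quadratic inequality. For a hypothesized value $\vartheta$, define
\[
\nu=\ell'\theta-\vartheta,\qquad\lambda=\frac{\sqrt{T\kappa}\,\nu}{\sigma_T(\ell+\nu\bar b)}.
\]

\begin{Theorem}\label{th:main}
Suppose Assumptions~\ref{ass:crossing}, \ref{ass:moments} and \ref{ass:reg} hold, $|\ell|_\Sigma>0$, $L\to\infty$ and $L/T\to0$. Let $N$ follow any sequence. Then $\hat m$ exists and is unique with probability tending to one, and:
\begin{enumerate}
\item[(i)] For every sequence of $\kappa$, $\tau(\ell'\theta)\xrightarrow{d}\Nm(0,1)$. More generally, $\tau(\vartheta)-\lambda\xrightarrow{d}\Nm(0,1)$ whenever $\lambda$ is well defined and bounded.
\item[(ii)] If $T\kappa/\sigma_p^2\to\infty$, then
\[
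\frac{\sqrt{T\kappa}}{\sigma_T(\ell)}\,\ell'(\hat\theta-\theta)\xrightarrow{d}\Nm(0,1).
\]
With probability tending to one, $\hat{\mathcal C}$ is an interval with endpoints
\[
\ell'\hat\theta\pm\Phi^{-1}(1-\alpha/2)\,\sigma_T(\ell)(T\kappa)^{-1/2}\{1+o_p(1)\}.
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
See Appendix~\ref{app:main}. The central step is the exact identity \eqref{eq:identity}, whose remainder is quadratic in the estimation errors and does not involve $N$.
\end{proof}

Because the sequences are arbitrary, the coverage of $\hat{\mathcal C}$ converges to $1-\alpha$ uniformly over all models with a given $K$. The reason that weak nuisance parameters do no harm is that $\hat z$ does not change when the rows of $A$ are rescaled. The relative multipliers are therefore estimated at rate $\sqrt T$ however small $\kappa$ is, even when no elasticity can be estimated consistently.

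\subsection{Optimality}

For a partition $\mathcal B$ of the dates into blocks, let $\kappa_{\mathcal B}$ be defined like $\kappa$, with $b_t$ centered at its block mean.

\begin{Theorem}\label{th:optimal}
In the linear model, let Assumption~\ref{ass:crossing} hold, let $w_t$ be i.i.d.\ $\Nm(0,\Sigma)$ with $\Sigma$ nonsingular, and let $\ell\ne0$.
\begin{enumerate}
\item[(i)] Fix any $N$, $T$, $\mathcal B$ and $\epsilon\in(0,1/4]$. There is a linear model satisfying Assumption~\ref{ass:crossing}, with independent Gaussian shocks that are identically distributed within blocks, whose data law is within total variation distance $2\epsilon$ of the true one and whose parameter $\theta^*$ satisfies
\[
|\ell'(\theta^*-\theta)|=\frac{\epsilon\,|\ell|_\Sigma}{\max\{\sqrt{T\kappa_{\mathcal B}},\ \sigma_p\}}.
\]
\item[(ii)] Suppose Assumption~\ref{ass:reg} holds and $\lambda\to\lambda_0\in\R$. Consider any test of $\ell'\theta=\vartheta$ that has asymptotic level $\alpha$ along all i.i.d.\ Gaussian null models that satisfy Assumption~\ref{ass:reg} for some $K$ and whose multipliers have a common sign. Its limiting power is at most $\Phi\{|\lambda_0|-\Phi^{-1}(1-\alpha)\}$. If $T\kappa/\sigma_p^2\to\infty$, the bound also applies to tests that are valid only for positive multipliers.
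\end{enumerate}
\end{Theorem}
\begin{proof}
See Appendix~\ref{app:optimal}.
\end{proof}

With one block, part (i) shows that no estimator improves on the rate of $\hat\theta$. It also shows that $T\kappa/\sigma_p^2\to\infty$ is necessary for uniformly consistent estimation on the scale $|\ell|_\Sigma/\sigma_p$. With pairs as blocks, $T\kappa_{\mathcal B}=\frac12\sum_j\E\delta_j^2$. The bound then matches Theorem~\ref{th:exact}(ii) when the pairs have comparable strength.

The one-sided test based on $\tau$ attains the bound in part (ii), by Theorem~\ref{th:main}(i). It belongs to the class considered there, because negative multipliers only reverse the sign of the instrument.

\subsection{Power-Law Sizes}

Gopalan Ramachandran (2026) draws sizes from the law $\Prob(\sz>x)=x^{-\mu}$, $x\ge1$. In the homogeneous model he obtains the rate $\sqrt T/\aN$, where
\[
\aN=1\ \text{ if }\mu<1,\qquad\aN=N^{1-1/\mu}\ \text{ if }1<\mu<2,\qquad\aN=\sqrt N\ \text{ if }\mu>2.
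\]
These rates survive when sizes fluctuate in proportion to their levels. Let $\sz_1\ge\dots\ge\sz_N$ be ordered independent draws from this law, and let $S_{it}=\sz_if_{it}/\sum_j\sz_jf_{jt}$.

\begin{Corollary}\label{cor:power}
Let $N\to\infty$, and let Assumptions~\ref{ass:crossing}, \ref{ass:moments} and \ref{ass:reg} hold given the sizes, with a fixed $K$. Suppose that $f_{it}$ and $M_t$ lie in $[1/K,K]$, that $\Sigma\succeq I/K$, and that the diagonal of $\Sigma$ is bounded by $K$. Suppose also that the sample variance over time of $f_{2k,t}/f_{2k-1,t}$ is at least $1/K$ for each $k\le N/2$. Then $1/\kappa=O_p(\aN^2)$. If $\aN^2/T\to0$, each coordinate of $\hat\theta-\theta$ is $O_p(\aN/\sqrt T)$, and Theorem~\ref{th:main}(ii) applies.
\end{Corollary}
\begin{proof}
See Appendix~\ref{app:rest}.
\end{proof}

The comparison concerns rates. If shares move little, $\kappa$ is small, and classical GIV can be much more precise when its own assumptions are true.

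\section{Relaxing Stability}\label{sec:relax}

\subsection{Shares that Respond to Shocks}\label{sec:feedback}

Conditioning on the path of shares excludes feedback from shocks to later sizes. Such feedback is present when $y_{it}$ is a growth rate and the weights are lagged shares. For fixed $N$ the same estimator and test can still be used. Here $c_t$ and $\kappa$ are computed from the realized shares.

\begin{Theorem}\label{th:feedback}
In the linear model, fix $N\ge2$, $\ell\ne0$ and $\theta$, with $\phi_i>\phi_d$ for all $i$. Let the $w_t$ have a fixed common law with eight moments and $\var(w_t'\Theta w_t)>0$ for every symmetric $\Theta\ne0$. Let $w_t$ be independent of $(S_1,\dots,S_t,w_1,\dots,w_{t-1})$. If $1/\kappa=O_p(1)$, then $\hat\theta-\theta=O_p(T^{-1/2})$. In each of the following cases, $1/\kappa=O_p(1)$ and $\tau(\ell'\theta)\xrightarrow{d}\Nm(0,1)$ with $L=1$.
\begin{enumerate}
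\item[(a)] The shares are stationary, ergodic and not almost surely constant.
\item[(b)] The shares are proportional to sizes that follow Gibrat's law, $\log\sz_{i,t+1}=\log\sz_{it}+y_{it}/\sqrt T$, from fixed initial values, and all first and third moments of $w_t$ vanish.
\end{enumerate}
\end{Theorem}
\begin{proof}
See Appendix~\ref{app:rest}.
\end{proof}

\subsection{Second Moments that Move with Shares}

Assumption~\ref{ass:moments} allows large units to be less volatile than small ones. It does not allow a given unit to become less volatile as it grows. For that case I return to nonrandom shares and restore the GIV conditions. Moving shares still overturn Proposition~\ref{prop:fixed}.

\begin{Prop}\label{prop:pencil}
In the linear model, let Assumption~\ref{ass:crossing} hold and let $v_t=\Lambda F_t+u_t$ with at most $r$ factors. Suppose \eqref{eq:giv} holds at each date. All other second moments, including $\Omega_t=\E[u_tu_t']$, are finite and may vary freely. If the vectors $\Omega_tS_t$ span at least $2r+3$ dimensions, then $\phi_d$ is the only $\varphi$ for which the matrix with columns $\E[y_t(d_t-\varphi p_t)]$, $t\le T$, has rank at most $r+1$.
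\end{Prop}
\begin{proof}
The span of $\phi$ and the columns of $\Lambda$ has dimension at most $r+1$. Modulo this span, column $t$ equals $(\phi_d-\varphi)\E[u_tp_t]=(\varphi-\phi_d)M_t\Omega_tS_t$. The rank is thus at most $r+1$ at $\varphi=\phi_d$, and at least $(2r+3)-(r+1)=r+2$ elsewhere.
\end{proof}

This is an identification result only. I do not develop inference for it.

\section{Conclusion}\label{sec:conclusion}

With fixed shares, granular identification forces a choice between heterogeneous elasticities and freely correlated shocks. Moving shares remove that choice. If the distribution of the shocks is stable, two share vectors identify the slopes of every curve in the market, and pairs of dates give finite-sample confidence sets. In the linear model a single instrument gives inference that is valid for any $N$ and any instrument strength, and that is optimal under Gaussian shocks.

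Stability is a substantive assumption, and the method is informative only to the extent that shares move. The results here are theoretical, and I have not evaluated them on data or in simulations. Inference with feedback from shocks to shares and a growing cross section remains open.

\begin{thebibliography}{99}\small
\bibitem{AR} Anderson, T. W. and H. Rubin (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Annals of Mathematical Statistics} 20, 46--63.
\bibitem{AGI} Angrist, J., K. Graddy and G. Imbens (2000). The interpretation of instrumental variables estimators in simultaneous equations models with an application to the demand for fish. \emph{Review of Economic Studies} 67, 499--527.
\bibitem{BL} Banafti, S. and T.-H. Lee (2022). Inferential theory for granular instrumental variables in high dimensions. arXiv:2201.06605.
\bibitem{BaH} Baumeister, C. and J. Hamilton (2023). A full-information approach to granular instrumental variables. Working paper.
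\bibitem{BeH} Berry, S. and P. Haile (2018). Identification of nonparametric simultaneous equations models with a residual index structure. \emph{Econometrica} 86, 289--315.
\bibitem{BoH} Borusyak, K. and P. Hull (2023). Nonrandom exposure to exogenous shocks. \emph{Econometrica} 91, 2155--2185.
\bibitem{Dav} Davydov, Y. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory of Probability and Its Applications} 13, 691--696.
\bibitem{GK} Gabaix, X. and R. Koijen (2024). Granular instrumental variables. \emph{Journal of Political Economy} 132, 2274--2303.
\bibitem{GR} Gopalan Ramachandran, G. (2026). Inference with granular instruments in large panels. arXiv:2607.02095.
\bibitem{Gra} Graham, B. (2008). Identifying social interactions through conditional variance restrictions. \emph{Econometrica} 76, 643--660.
\bibitem{HHLZ} Hahn, J., N. He, Z. Liao and W. Zhou (2026). Granular instrumental variables: Estimation and inference. arXiv:2606.14057.
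\bibitem{Hon} Honor\'e, B. (1992). Trimmed LAD and least squares estimation of truncated and censored regression models with fixed effects. \emph{Econometrica} 60, 533--565.
\bibitem{IR} Imbens, G. and P. Rosenbaum (2005). Robust, accurate confidence intervals with a weak instrument: Quarter of birth and education. \emph{Journal of the Royal Statistical Society A} 168, 109--126.
\bibitem{KP} Kurtz, T. and P. Protter (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Annals of Probability} 19, 1035--1070.
\bibitem{LR} Lehmann, E. and J. Romano (2005). \emph{Testing Statistical Hypotheses}, 3rd ed. Springer.
\bibitem{Man} Manski, C. (1987). Semiparametric analysis of random effects linear models from binary panel data. \emph{Econometrica} 55, 357--362.
\bibitem{MO} Marshall, A. and I. Olkin (1968). Scaling of matrices to achieve specified row and column sums. \emph{Numerische Mathematik} 12, 83--90.
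\bibitem{Mat} Matzkin, R. (2008). Identification in nonparametric simultaneous equations models. \emph{Econometrica} 76, 945--978.
\bibitem{NW} Newey, W. and K. West (1987). A simple, positive semi-definite, heteroskedasticity and autocorrelation consistent covariance matrix. \emph{Econometrica} 55, 703--708.
\bibitem{Qian} Qian, E. (2023). Heterogeneity-robust granular instruments. arXiv:2304.01273.
\bibitem{Rig} Rigobon, R. (2003). Identification through heteroskedasticity. \emph{Review of Economics and Statistics} 85, 777--792.
\bibitem{VR} Volkonskii, V. and Y. Rozanov (1959). Some limit theorems for random functions I. \emph{Theory of Probability and Its Applications} 4, 178--197.
\end{thebibliography}

\appendix

\section{Proofs for Sections \ref{sec:id} and \ref{sec:exact}}\label{app:id}

\subsection{Proof of Proposition \ref{prop:fixed}}

Drop the date index. Put $\nu=\phi_d-\phi_d^*$ and $\varepsilon^*=\varepsilon+\nu p$. Then $\E[p\varepsilon]=\varrho\,\E[p\varepsilon^*]$. Let $\pi=\E[up]=-M\Omega S$ and $k=\nu/\E[p\varepsilon^*]$, so that $1-k\E[p^2]=\varrho$. With $f=k\E[Fp]/\varrho$, define
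\[
u^*=u-k\pi p,\qquad F^*=F+fp,\qquad\phi^*=\phi+k\pi-\Lambda f.
\]
Then $y=\phi^*p+\Lambda F^*+u^*$ and $d=\phi_d^*p+\varepsilon^*$ identically. Also $\E[u^*p]=\varrho\pi$, and
\[
\E[u^*\varepsilon^*]=\nu\pi-k\pi\E[p\varepsilon^*]=0,\qquad\E[u^*F^{*\prime}]=-k\pi\E[pF']+\varrho\pi f'=0.
\]
Market clearing gives $(S'\phi^*-\phi_d^*)p=\varepsilon^*-S'\Lambda F^*-S'u^*$. Multiply by $S'u^*$ and take expectations:
\[
(S'\phi^*-\phi_d^*)\,\varrho MS'\Omega S=\E[(S'u^*)^2].
\]
The right side is positive because $\E[pS'u^*]\ne0$. So Assumption~\ref{ass:crossing} holds in the new model. Finally,
\[
\E[u^*u^{*\prime}]=\Omega+(\varrho^2-1)\pi\pi'/\E[p^2],
\]
and $0\preceq\pi\pi'/\E[p^2]\preceq\Omega$ by Cauchy--Schwarz. \qed

\subsection{Proof of Theorem \ref{th:curves}}

Dots denote derivatives. Market clearing gives $\psi_t(P_t(w))=a_t'w$ and $\psi_s(P_s(w))=a_s'w$. Let $f$ be the density of $(a_t'w,a_s'w)$. The observable pairs $(p_t,a_s'x_t)$ and $(p_s,a_t'x_s)$ have the continuous densities
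\[
f_t(p,q)=f(\psi_t(p),\psi_s(p)+q)\,\dot\psi_t(p),\qquad f_s(p,q)=f(\psi_t(p)+q,\psi_s(p))\,\dot\psi_s(p).
\]
Hence $k(p)=f_t(p,0)/f_s(p,0)=\dot\psi_t(p)/\dot\psi_s(p)$ is identified. Put $F(p)=f(\psi_t(p),\psi_s(p))$. By the chain rule,
\[
\dot F(p)=k(p)\,\partial_qf_s(p,0)+k(p)^{-1}\,\partial_qf_t(p,0).
\]
The right side is identified, and $F(p)\to0$ as $p\to-\infty$ by (b) and (c). So $F$ is identified. So are $\dot\psi_t=f_t(\cdot,0)/F$ and $\dot\psi_s=f_s(\cdot,0)/F$. Since $\psi_t(0)=\psi_s(0)=0$, both functions are identified.

At date $t$ the counterfactual price is now a known function of the data:
\[
P_s(w_t)=\psi_s^{-1}\{\psi_s(p_t)+a_s'x_t\}.
\]
The same is true of $P_t(w_s)$ at date $s$. So the pair $P(w)=(P_t(w),P_s(w))$ is observed at both dates, and it has a positive density. The conditional mean of $w$ given this pair is the same at both dates. For almost every $(p,p')$, therefore,
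\[
\E[x_s\mid P(w_s)=(p,p')]-\E[x_t\mid P(w_t)=(p,p')]=X(p')-X(p).
\]
Continuity and $X(0)=0$ identify $X$. The law of $w$ is that of $x_t-X(p_t)$. \qed

\subsection{Proof of Theorem \ref{th:exact}}

\textbf{(i)} Write $U_j=U_j(\vartheta_0)$. By \eqref{eq:antisym}, exchanging the shocks in pair $j$ reverses the sign of $U_j$ and changes no other coordinate. The law of $(U_j)$ is thus invariant under all sign changes. When a law is invariant under a finite group, the randomization $p$-value is at most $\alpha$ with probability at most $\alpha$ (Lehmann and Romano, 2005, Section 15.2.1).

\textbf{(ii)} Let $k=\sqrt{2\log(2/\alpha)}$. By Hoeffding's inequality for random signs, every $\vartheta\in\mathcal C$ satisfies
\begin{equation}\label{eq:hoeff}
\Big|\sum_jU_j(\vartheta)\Big|\le k\Big(\sum_jU_j(\vartheta)^2\Big)^{1/2}.
\end{equation}
We have $U_j(\vartheta)=U_j+(\vartheta_0-\vartheta)\Pi_j$, where $\Pi_j=z_{s_j}p_{s_j}+z_{t_j}p_{t_j}$. Moreover $\E U_j=0$, $\E U_j^2\le4\sigma_e^2$ and $\E\Pi_j^2\le4\sigma_p^2$. As in Theorem~\ref{th:slopes}, $\sum_j\E\Pi_j=J\bar\delta$. Put $n=4\sqrt{J/\epsilon}$. By Markov's inequality, each of
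\[
\Big|\sum_jU_j\Big|\le n\sigma_e,\quad\sum_jU_j^2\le n^2\sigma_e^2,\quad\Big|\sum_j\Pi_j-J\bar\delta\Big|\le n\sigma_p,\quad\sum_j\Pi_j^2\le n^2\sigma_p^2
\]
fails with probability at most $\epsilon/4$. When all four hold, \eqref{eq:hoeff} gives
\[
|\vartheta-\vartheta_0|\,\{J\bar\delta-(1+k)n\sigma_p\}\le(1+k)n\sigma_e.
\]
Since $(1+k)n=C_\epsilon\sqrt J/2$, the term in braces is at least $J\bar\delta/2$.

\textbf{(iii)} Coverage depends only on the $2J$ independent scalars in \eqref{eq:antisym}. Replace the law of each $f_j(w_{s_j})$ by that of $f_j(w_{t_j})$. The argument of (i) then applies. Squared Hellinger distance is subadditive over products, and total variation is at most Hellinger distance. The replacement therefore changes coverage by at most $(\sum_jH_j^2)^{1/2}$. \qed

\section{Proof of Theorem \ref{th:main}}\label{app:main}

\subsection{Normalization}

For $T$-vectors write $\ip fg=T^{-1}\sum_tf_tg_t$ and $\|f\|_k=(T^{-1}\sum_t|f_t|^k)^{1/k}$. Products and quotients of $T$-vectors are entrywise, and $\iota$ is the vector of ones. Constants $C$ depend only on $K$.

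Write $\Sigma=RR'$ with $R$ of full column rank. Then $w_t=R\omega_t$ almost surely, with $\E[\omega_t\omega_t']=I$. Put $g_t=R'c_t/\sqrt\kappa$ and $\zeta_t=g_t'\omega_t$. Let $W$ and $G$ have rows $\omega_t'$ and $g_t'$, and let
\[
\Gamma=G'G/T,\qquad\xi=\frac1T\sum_t(\omega_t\omega_t'-I)g_t.
\]
Then $G'\iota=0$ and $\tr\Gamma=1$. By \eqref{eq:A},
\[
B:=\kappa^{-1/2}\diag(M_t)A=T^{-1}(\iota\zeta'-GW'),\qquad B'\iota=\zeta,\qquad B'G=-W\Gamma.
\]
Let $\beta=(T^{-2}\sum_{t,s}|TB_{ts}|^4)^{1/4}$. Cauchy--Schwarz and Jensen give
\begin{equation}\label{eq:beta}
\|Bf\|_4\le\beta\|f\|_2,\qquad\|B'f\|_4\le\beta\|f\|_2.
\end{equation}

Take $\ell$ with $|\ell|_\Sigma=1$, and put $u=(I+\Gamma)^{-1}R'\ell=R'(I+V\Sigma/\kappa)^{-1}\ell$. Then $1/2\le|u|\le1$. The vectors $e=(\ell'w_t)_t$ and $\eta=(\eta_t(\ell))_t$ are
\[
e=Wu-B'Gu,\qquad\eta=\zeta\,(Wu)-Gu.
\]
For Gaussian shocks $\var\eta_t=|g_t|^2|u|^2+(g_t'u)^2$. Under independence this gives $\sigma_T^2(\ell)=u'(I+\Gamma)u$, which is \eqref{eq:gaussvar}.

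The sampling errors that matter are $r=B\zeta-\iota$ and $\rho=BWu+Gu$. Their entries are
\begin{equation}\label{eq:errors}
r_t=\|\zeta\|_2^2-1-g_t'\xi,\qquad\rho_t=\xi'u-g_t'(W'W/T-I)u.
\end{equation}
Note that $\ip\iota\rho=\xi'u=\ip\iota\eta$.

\subsection{Lemmas}

The first lemma is algebraic and uses no distributional assumption.

\begin{Lemma}\label{lem:expansion}
Suppose $\beta+\|Wu\|_4+\|Gu\|_4=O_p(1)$ and $\|r\|_4+\|\rho\|_2=O_p(T^{-1/2})$. Then $Q$ has a unique minimizer with probability tending to one, and
\begin{align*}
\ip{\hat z}e&=\ip\iota\eta+O_p(T^{-1}),&\|\hat\eta[e]-\eta\|_2&=O_p(T^{-1/2}),\\
\ip{\hat z}\zeta&=1+O_p(T^{-1/2}),&\|\hat\eta[\zeta]\|_2&=O_p(1).
\end{align*}
\end{Lemma}

\begin{proof}
\textbf{Step 1 (weights).} Substitute $m_t=q_tM_t/\sqrt\kappa$. Up to a constant, $Q=\frac12|B'q|^2-\sum_t\log q_t$. With probability tending to one, $\|r\|_\infty\le T^{1/4}\|r\|_4\le1/2$. On that event, for all $q>0$,
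\[
\|B'q\|_2\|\zeta\|_2\ge\ip q{B\zeta}=\ip q{\iota+r}\ge\tfrac12\|q\|_1.
\]
So $Q$ diverges at infinity and at the boundary of the orthant. By strict convexity it has a unique minimizer $\hat q$. Put $\chi=\hat q-\iota$. Then $\hat z=\zeta+B'\chi$, and the first-order condition is
\begin{equation}\label{eq:foc}
B\hat z=1/\hat q,\qquad\text{that is,}\qquad1/\hat q-\iota=r+BB'\chi.
\end{equation}
Take the inner product with $\chi$, and use $1/q+(1+r)q\ge2\sqrt{1+r}$:
\[
\|B'\chi\|_2^2=\frac1T\sum_t\Big\{2+r_t-\frac1{\hat q_t}-(1+r_t)\hat q_t\Big\}\le\frac1T\sum_t\big(\sqrt{1+r_t}-1\big)^2\le\|r\|_2^2.
\]
Now \eqref{eq:beta} and \eqref{eq:foc} give $\|1/\hat q-\iota\|_4\le(1+\beta)\|r\|_4=O_p(T^{-1/2})$. The corresponding sup norm is $O_p(T^{-1/4})$. Hence
\begin{equation}\label{eq:chi}
\|\chi\|_\infty=o_p(1),\qquad\|\chi\|_4+\|\hat z-\zeta\|_4=O_p(T^{-1/2}).
\end{equation}
Since $\|\zeta\|_2^2=1+\ip\iota r$, the claim about $\ip{\hat z}\zeta$ follows.

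\textbf{Step 2 (score).} By \eqref{eq:foc},
\[
\ip{\hat z}e=\ip{\hat q}{BWu}-\ip{B\hat z}{Gu}=\ip{\hat q}\rho-\ip{\hat q+1/\hat q}{Gu}.
\]
We have $\hat q+1/\hat q=2\iota+\chi^2/\hat q$ and $\ip\iota{Gu}=0$. This yields the exact identity
\begin{equation}\label{eq:identity}
\ip{\hat z}e=\ip\iota\eta+\ip\chi\rho-\ip{\chi^2/\hat q}{Gu}.
\end{equation}
The last two terms are bounded by $\|\chi\|_2\|\rho\|_2+\|1/\hat q\|_\infty\|\chi\|_4^2\|Gu\|_2=O_p(T^{-1})$.

\textbf{Step 3 (influence function).} We have $\hat A=\diag(\hat q)B$ and $H=I-\hat A'(\hat AH)$. The singular values of $\hat AH$ are at most $1/2$. By \eqref{eq:beta}, $\|Hf\|_4\le(1+\beta\|\hat q\|_\infty/2)\|f\|_4$. Also $\|\hat z\|_4\le\beta\|\hat q\|_2$. Uniformly in $f$, therefore,
\begin{equation}\label{eq:etabound}
\|\hat\eta[f]\|_2\le\|\hat z\|_4\|Hf\|_4+\tfrac12\|f\|_2\le O_p(1)\,\|f\|_4.
\end{equation}
As $\|\zeta\|_4\le\beta$, this bounds $\hat\eta[\zeta]$. Next put $e^\circ=(I+\hat A'\hat A)Wu$, so that $He^\circ=Wu$. Using $BWu=\rho-Gu$,
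\begin{align*}
e^\circ-e&=B'\{\hat q^2\rho-(\hat q^2-\iota)(Gu)\},\\
\hat\eta[e^\circ]-\eta&=(\hat z-\zeta)(Wu)+\hat q\rho-\chi\,(Gu).
\end{align*}
By \eqref{eq:beta}, \eqref{eq:chi} and H\"older's inequality, the first line is $O_p(T^{-1/2})$ in $\|\cdot\|_4$ and the second is $O_p(T^{-1/2})$ in $\|\cdot\|_2$. The map $\hat\eta[\cdot]$ is linear, so \eqref{eq:etabound} with $f=e^\circ-e$ completes the proof.
\end{proof}

The second lemma collects standard facts about mixing arrays in the form needed here.

\begin{Lemma}\label{lem:mixing}
Let Assumption~\ref{ass:reg}(a) hold. Let $X_t$ be a centered function of $w_t$, possibly depending on $t$ and $T$, with $\|X_t\|_{L^8}\le k_t$.
\begin{enumerate}
\item[(a)] For any set $I$ of dates, $\E(\sum_IX_t)^2\le C\sum_Ik_t^2$. For an interval $I$ of at most $n$ dates, $\E(\sum_IX_t)^4\le Cn\sum_Ik_t^4$.
\item[(b)] Suppose $\sum_tk_t^4\le CT$, $L\to\infty$ and $L/T\to0$. Put $\sigma^2=\var(T^{-1/2}\sum_tX_t)$. Then $\nw X^2-\sigma^2\xrightarrow{p}0$. If $\sigma$ is bounded away from zero, then $\sum_tX_t/(\sigma\sqrt T)\xrightarrow{d}\Nm(0,1)$.
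\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For variables separated by $h$ dates, the inequality of Davydov (1968) states that
\[
|\cov(Z,Z')|\le C\,\alpha_{\mathrm{mix}}(h)^{1-1/a-1/b}\,\|Z\|_{L^a}\|Z'\|_{L^b}.
\]
For two products with at most four factors $X_t$ in total, the covariance is thus at most $C(1+h)^{-5/2}\prod k_t$. This gives the first bound. For $t_1\le\dots\le t_4$ with largest gap $h$, splitting at that gap gives
\[
|\E X_{t_1}X_{t_2}X_{t_3}X_{t_4}|\le C\big\{(1+h)^{-5/2}+(1+t_2-t_1)^{-5/2}(1+t_4-t_3)^{-5/2}\big\}\sum_{j=1}^4k_{t_j}^4.
\]
With one $t_j$ fixed, at most $3(1+h)^2$ quadruples have largest gap $h$. Each term in braces therefore sums to at most $Cn$.

(b) Write $\nw X^2=T^{-1}\sum_jZ_j$, where $Z_j=L^{-1}(\sum_{j<t\le j+L}X_t)^2$ and $X_t=k_t=0$ outside the sample. Let $n_j^2=L^{-1}\sum_{j<t\le j+L}k_t^4$, so that $\sum_jn_j^2\le CT$. Part (a) gives $\|Z_j\|_{L^2}\le Cn_j$, and Minkowski's inequality gives $\|Z_j\|_{L^4}\le Ln_j$. So $|\cov(Z_i,Z_j)|$ is at most $Cn_in_j$ for $|i-j|\le2L$, and at most $CL^2|i-j|^{-5/2}n_in_j$ otherwise. The variance of $\nw X^2$ is thus $O(L/T)$. Its bias is at most
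\[
\frac C{TL}\sum_{t,s}|t-s|(1+|t-s|)^{-5/2}k_tk_s=O(1/L).
\]

For the normal limit, alternate long blocks of $\lfloor T^{1/2}\rfloor$ dates and short blocks of $\lfloor T^{1/4}\rfloor$ dates. The short blocks contain $O(T^{3/4})$ dates. By (a) and Cauchy--Schwarz, their sum has variance $O(T^{7/8})$. Covariances between distinct long blocks sum to $o(T)$. By Volkonskii and Rozanov (1959), the joint characteristic function of $n$ blocks separated by $h$ dates differs from the product of the marginal ones by at most $16n\,\alpha_{\mathrm{mix}}(h)$. Here this is $O(T^{-3/4})$. The fourth moments of the long blocks sum to $O(T^{3/2})=o(T^2)$, so Lyapunov's theorem applies.
\end{proof}

\subsection{Completing the Proof}

\textbf{Step 1 (hypotheses of Lemma~\ref{lem:expansion}).} Assumption~\ref{ass:reg}(c) says that $T^{-1}\sum_t|g_t|^4\le K$. With Assumption~\ref{ass:reg}(b), this bounds $\E\beta^4$, $\E\|Wu\|_4^4$ and $\|Gu\|_4$. For fixed vectors $f_1$ and $f_2$, we have $\|f_1'(\omega_s\omega_s'-I)f_2\|_{L^8}\le C|f_1||f_2|$. Lemma~\ref{lem:mixing}(a), applied to the terms in \eqref{eq:errors}, gives
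\[
\E(\|\zeta\|_2^2-1)^2\le\frac CT,\qquad\E(g_t'\xi)^4\le\frac{C|g_t|^4}{T^2},\qquad\E\rho_t^2\le\frac{C(1+|g_t|^2)}T.
\]
So Lemma~\ref{lem:expansion} applies to any deterministic sequence of directions $\ell$. Lemma~\ref{lem:mixing} applies to $\eta$ with $k_t=C|g_t|$. In particular $1/K\le\sigma_T(\ell)/|\ell|_\Sigma\le C$. The representation of $\nw\cdot^2$ as a sum of squares shows that $\nw\cdot$ is a seminorm with $\nw f\le\sqrt L\|f\|_2$.

\textbf{Step 2 (part (i)).} Since $p_t=\bar b'w_t+\sqrt\kappa\zeta_t$,
\[
e_t(\vartheta)=(\ell+\nu\bar b)'w_t+\nu\sqrt\kappa\,\zeta_t.
\]
Divide this residual by $|\ell+\nu\bar b|_\Sigma$, which leaves $\tau$ unchanged. It becomes $e+\lambda\sigma T^{-1/2}\zeta$, where $e$, $\eta$ and $\sigma\in[1/K,C]$ refer to the normalized direction $\ell+\nu\bar b$. By Lemma~\ref{lem:expansion}, the numerator of $\tau(\vartheta)$ is $T^{-1/2}\sum_t\eta_t+\lambda\sigma+o_p(1)$. The denominator is $\nw\eta+O_p(\sqrt{L/T})$. Lemma~\ref{lem:mixing}(b) gives the result.

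\textbf{Step 3 (part (ii)).} Normalize $|\ell|_\Sigma=1$. Apply the lemmas to the direction $\bar b$, noting that $|\bar b|_\Sigma\le\sigma_p$. If $|\bar b|_\Sigma=0$, the corresponding terms vanish. We obtain
\begin{align*}
\Pi_T:=\sqrt T\ip{\hat z}p&=\sqrt{T\kappa}\{1+o_p(1)\}+O_p(\sigma_p)=\sqrt{T\kappa}\{1+o_p(1)\},\\
\nw{\hat\eta[p]}&=O_p(\sigma_p+\sqrt{\kappa L})=o_p(\Pi_T).
\end{align*}
Since $\Pi_T\,\ell'(\hat\theta-\theta)=T^{-1/2}\sum_t\eta_t(\ell)+o_p(1)$, the normal limit follows.

The numerator of $\tau(\vartheta)$ equals $\Pi_T(\ell'\hat\theta-\vartheta)$. The denominator is Lipschitz in $\vartheta$ with constant $\nw{\hat\eta[p]}=o_p(\Pi_T)$. It equals $\sigma_T(\ell)+o_p(1)$ at $\ell'\theta$, and hence also at $\ell'\hat\theta$. With probability tending to one, the absolute numerator minus $\Phi^{-1}(1-\alpha/2)$ times the denominator therefore increases strictly as $\vartheta$ moves away from $\ell'\hat\theta$. Its two zeros are the stated endpoints. \qed

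\section{Proof of Theorem \ref{th:optimal}}\label{app:optimal}

\textbf{A family of alternatives.} Consider one block, and let $\bar b$ and $c_t$ refer to that block. For $\Delta$ with $1+\bar b'\Delta\ne0$, put
\[
\theta^*=\theta-\Delta,\qquad\gamma=\frac\Delta{1+\bar b'\Delta},\qquad\Sigma^*=(I+\Delta\bar b')\Sigma(I+\Delta\bar b')'.
\]
On the hyperplane $a_t'x_t=0$, the vector $w_t=x_t-\theta p_t$ is a one-to-one function of the observation, and $p_t=b_t'w_t$. Thus
\[
x_t-\theta^*p_t=(I+\Delta\bar b')(I+\gamma c_t')w_t,\qquad\frac{M_t}{M_t^*}=(1+\bar b'\Delta)(1+c_t'\gamma).
\]
In the Gaussian model $(\theta^*,\Sigma^*)$, the vectors $(I+\gamma c_t')w_t$ are i.i.d.\ $\Nm(0,\Sigma)$. If all $1+c_t'\gamma$ are positive, the block contributes the log-likelihood ratio
\begin{equation}\label{eq:LR}
\log\frac{d\Prob^*}{d\Prob}=\sum_t\Big\{\log(1+c_t'\gamma)-(c_t'w_t)\gamma'\Sigma^{-1}w_t-\tfrac12(c_t'w_t)^2\gamma'\Sigma^{-1}\gamma\Big\}.
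\end{equation}

\textbf{Part (i).} Let $n=\max\{T\kappa_{\mathcal B},\sigma_p^2\}$, and use $\Delta=\epsilon\Sigma\ell/(|\ell|_\Sigma\sqrt n)$ in every block. Then $\ell'\Delta$ has the stated size. In each block $|\bar b'\Delta|\le\epsilon\le1/4$, so $\gamma'\Sigma^{-1}\gamma\le16\epsilon^2/(9n)$. It follows that $|c_t'\gamma|\le1/3$ and $M_t^*>0$. We have $x-\log(1+x)\le x^2$ for $x\ge-1/2$. By \eqref{eq:LR}, the Kullback--Leibler divergence is therefore at most
\[
\frac32\sum_t|c_t|_\Sigma^2\cdot\frac{16\epsilon^2}{9n}\le\frac83\epsilon^2.
\]
Pinsker's inequality bounds the total variation distance by $2\epsilon$.

\textbf{Part (ii).} Use one block and the notation of Appendix~\ref{app:main}. Put $u=(I+\Gamma)^{-1}R'(\ell+\nu\bar b)$ and $\sigma^2=u'(I+\Gamma)u=\sigma_T^2(\ell+\nu\bar b)$. Choose
\[
h=\lambda u/\sigma,\qquad\gamma=Rh/\sqrt{T\kappa},\qquad\Delta=\gamma/(1-\bar b'\gamma).
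\]
Then $(\ell+\nu\bar b)'\gamma=\nu$. This gives $\ell'\Delta=\nu$, so $\theta^*$ satisfies the null. If $\bar b'\gamma=1$, perturb $h$ by an arbitrarily small amount within the hyperplane $(\ell+\nu\bar b)'\gamma=\nu$. This is possible because $\ell\ne0$ makes the two hyperplanes distinct.

We have $|h|=O(1)$ and $\max_t|g_t|\le(KT)^{1/4}$, so $\max_t|c_t'\gamma|\to0$. The multipliers $M_t^*$ thus have a common sign for large $T$. They are positive if $T\kappa/\sigma_p^2\to\infty$, since then $\bar b'\gamma\to0$. Next,
\[
(I+\Delta\bar b')'b_t^*=\bar b+\frac{c_t}{(1+\bar b'\Delta)(1+c_t'\gamma)}.
\]
So $|c_t^*|_{\Sigma^*}$ is a common multiple of the $\Sigma$-norm of $c_t/(1+c_t'\gamma)$ after centering over $t$. Hence the null sequence satisfies Assumption~\ref{ass:reg}(c) with constant $2K$ for large $T$. The other parts hold for Gaussian shocks.

Expanding the logarithm in \eqref{eq:LR}, and using $\|\zeta\|_2^2\xrightarrow{p}1$ and Lemma~\ref{lem:mixing},
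\[
\log\frac{d\Prob^*}{d\Prob}=-\sqrt T\,\xi'h-\tfrac12h'(I+\Gamma)h+o_p(1)\xrightarrow{d}\Nm(-\lambda_0^2/2,\ \lambda_0^2).
\]
For any test $\varphi$ and any $k>0$,
\[
\E\varphi\le\E\big(1-k\,d\Prob^*/d\Prob\big)_++k\,\E^*\varphi.
\]
Take $k=\exp\{|\lambda_0|\Phi^{-1}(1-\alpha)-\lambda_0^2/2\}$. If $\lambda_0\ne0$, the first term tends to $\Phi\{|\lambda_0|-\Phi^{-1}(1-\alpha)\}-k\alpha$. If $\lambda_0=0$, it tends to zero and $k=1$. Since $\limsup\E^*\varphi\le\alpha$, the bound follows in both cases. \qed

\section{Remaining Proofs}\label{app:rest}

\subsection{Proof of Corollary \ref{cor:power}}

Let $c>0$ depend only on $K$. From $M_t(S_t-S_s)=(M_tS_t-M_sS_s)-(M_t-M_s)S_s$ and $|S_s|\le1$, we get $M_t|S_t-S_s|\le\sqrt2\,|b_t-b_s|$. Hence
\[
\kappa=\frac1{2T^2}\sum_{t,s}|b_t-b_s|_\Sigma^2\ge\frac c{T^2}\sum_{t,s}|S_t-S_s|^2.
\]
For $(i,j)=(2k-1,2k)$, put $\varrho_t=S_{jt}/S_{it}\le K^2$. Then
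\[
S_{it}(\varrho_t-\varrho_s)=(S_{jt}-S_{js})-\varrho_s(S_{it}-S_{is}).
\]
By Cauchy--Schwarz and the bounds on $f_{it}$,
\[
(S_{it}-S_{is})^2+(S_{jt}-S_{js})^2\ge c\,\frac{\sz_j^2}{(\sum_l\sz_l)^2}\Big(\frac{f_{jt}}{f_{it}}-\frac{f_{js}}{f_{is}}\Big)^2.
\]
Sum over $k$, $t$ and $s$, and use $\sz_j\ge1$:
\[
\kappa\ge c\,\frac{\max\{\sz_2^2,\lfloor N/2\rfloor\}}{(\sum_l\sz_l)^2}.
\]
For large $N$, the number of sizes above $\epsilon N^{1/\mu}$ is binomial with mean $\epsilon^{-\mu}$. So $N^{1/\mu}/\sz_2=O_p(1)$. Also $\sum_l\sz_l$ is $O_p(N^{1/\mu})$ for $\mu<1$, by the stable limit theorem, and $O_p(N)$ for $\mu>1$. Thus $1/\kappa=O_p(\aN^2)$ in all three cases.

The absolute entries of $b_t$ sum to $2M_t$, so $\sigma_p$ is bounded. Hence $T\kappa/\sigma_p^2\to\infty$ in probability. Theorem~\ref{th:main} holds along arbitrary sequences of share paths. It therefore applies conditionally on the sizes, and unconditionally by bounded convergence. \qed

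\subsection{Proof of Theorem \ref{th:feedback}}

The variance condition makes $\Sigma=\E[w_tw_t']$ nonsingular. Since $\phi_i>\phi_d$ for all $i$, $b_t$ is a bounded smooth function of $S_t$. Use the notation of Appendix~\ref{app:main}, where $g_t$ and $u$ are now random.

\textbf{Rate.} If $1/\kappa=O_p(1)$, then $\max_t|g_t|=O_p(1)$. So $\beta$, $\|Wu\|_4$ and $\|Gu\|_4$ are $O_p(1)$. The entries of $\xi$, $\|\zeta\|_2^2-1$ and $W'W/T-I$ are finite linear combinations, with $O_p(1)$ coefficients, of averages
\[
\frac1T\sum_t(\omega_t\omega_t'-I)_{jk}\,\pi(b_t),
\]
where $\pi$ is a monomial of degree at most two. The summands are martingale differences with bounded variance, so each average is $O_p(T^{-1/2})$. Lemma~\ref{lem:expansion} applies, and gives
\[
\frac1T\sum_t\hat z_tw_t=O_p(T^{-1/2}),\qquad\ip{\hat z}p=\sqrt\kappa+O_p(T^{-1/2}).
\]
The ratio of these two quantities is $\hat\theta-\theta$.

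\textbf{Studentization.} Put $\tilde b_t=(1,b_t')'$ and $\Xi=\var\{\vecop(\omega_t\omega_t')\}$, and define
\[
Z_t=\vecop(\omega_t\omega_t'-I)\otimes\tilde b_t,\qquad\Upsilon_T=\frac1T\sum_t\tilde b_t\tilde b_t'.
\]
The quantities $\bar b$, $\kappa$ and $u$ are functions of $\Upsilon_T$. So $\eta_t=k(\Upsilon_T)'Z_t$ for a function $k$ that is continuous where $\kappa>0$. The martingale law of large numbers gives
\[
\|\eta\|_2^2=k(\Upsilon_T)'(\Xi\otimes\Upsilon_T)\,k(\Upsilon_T)+o_p(1).
\]
This quadratic form is the time average of $\var(g'\omega\omega'u)$, computed with $g=g_t$ and $u$ held fixed. By the variance condition it is at least a constant times $|u|^2\tr\Gamma\ge1/4$. With $L=1$ we have $\nw\cdot=\|\cdot\|_2$. By Lemma~\ref{lem:expansion}, it now suffices to show that
\[
\Big(T^{-1/2}\sum_tZ_t,\ \Upsilon_T\Big)\xrightarrow{d}(Z,\Upsilon),\qquad Z\mid\Upsilon\sim\Nm(0,\Xi\otimes\Upsilon),
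\]
with a limiting value of $\kappa$ that is positive almost surely.

In case (a), the ergodic theorem gives a constant $\Upsilon$ with positive $\kappa$. The martingale central limit theorem then applies.

In case (b), the normalized partial sums of $\omega_t$ and of $\omega_t\omega_t'-I$ converge jointly to two Brownian motions. These are independent because the first and third moments vanish. We have $y_t=v_t+\phi\,b_t'w_t$. So the log sizes, together with the normalized partial sums of $Z_t$ and $\tilde b_t\tilde b_t'$, solve a difference equation driven by these two random walks and by time. Its coefficients are bounded and Lipschitz. Solutions of such equations converge weakly to the solution of the corresponding It\^o equation (Kurtz and Protter, 1991, Theorem 5.4).

The limiting shares, and hence $\Upsilon$, are functions of the first Brownian motion alone. The variable $Z$ is an integral of a function of these shares against the second. It therefore has the stated conditional law. Finally, $\log(\sz_{1t}/\sz_{2t})$ is driven by $v_{1t}-v_{2t}+(\phi_1-\phi_2)b_t'w_t$. The coefficient on $\varepsilon_t$ is nonzero if $\phi_1\ne\phi_2$, and the coefficient on $v_{1t}$ is one otherwise. The limiting log ratio thus has positive quadratic variation. The limiting shares are continuous and almost surely not constant, so the limiting $\kappa$ is positive. \qed

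\end{document}
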